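\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{corX}[thmX]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=*}

\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\modmod}{/\!\!/}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
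\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Cofib}{Cofib}
\DeclareMathOperator{\Dl}{D}
\newcommand{\uMaps}{\underline{\smash{\Maps}}}

\title[Algebraicity of derived Weil restrictions]{Necessary and sufficient conditions for the algebraicity of derived Weil restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the hypotheses under which derived Weil restriction preserves Artin stacks.
The deformation to the normal bundle of a morphism is algebraic if and only if the morphism is algebraic and locally of finite type.
More generally, a stack has algebraic Weil restrictions along all finite perfect morphisms of Tor-amplitude $\le d$ if and only if it is algebraic and locally of finite presentation to order $d-1$.
Among quasi-compact morphisms with quasi-finite and separated diagonal, Weil restriction preserves homotopically finitely presented Artin stacks exactly for those which are proper, quasi-finite and perfect.
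This sharpens the algebraicity theorems of Hekking, Khan and Rydh, and shows that their conjecture on mapping stacks fails for every smooth proper variety of positive dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Mapping stacks, jet spaces, fixed loci and the derived deformation to the normal bundle are all instances of \emph{Weil restriction}, the right adjoint $h_*$ to base change along a morphism $h : S \to T$.
To do geometry with $h_*(X)$, one has to know that it is an Artin stack.
Hekking, Khan and Rydh proved this, for a derived higher Artin stack $X$ over $S$, in two situations \cite[Thms.~5.1 and 6.1]{HKR}:
\begin{enumerate}[label=(\alph*)]
\item $h$ is finite and perfect, and $X$ is locally homotopically of finite presentation (hfp) over $S$;
\item $h$ is a virtual Cartier divisor, and $X$ is locally of finite type over $S$.
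\end{enumerate}
Here \emph{perfect} means almost of finite presentation (afp) and of finite Tor-amplitude.
They also conjectured that the finiteness of $h$ can be weakened to formal properness.

In this paper we find the exact hypotheses on $X$ and on $h$.
Those on $X$ can be replaced by a single condition, depending only on the Tor-amplitude of $h$, which turns out to be necessary.
Those on $h$ can be weakened to allow finite stabilizers, and among morphisms with finite stabilizers they are then necessary too.

\subsection{Normal deformations}

The \emph{normal deformation} $\Dl_{X/Y}$ of a morphism $f : X \to Y$ is the Weil restriction of $X$ along the zero section $Y \to Y \times \A^1$.

\begin{thmX}\label{thm:A}
Let $f : X \to Y$ be any morphism of derived stacks.
Then $\Dl_{X/Y} \to Y$ is eventually representable if and only if $f$ is eventually representable and locally of finite type.
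In particular, when $Y$ is Artin, $\Dl_{X/Y}$ is Artin if and only if $X$ is Artin and $f$ is locally of finite type.
\end{thmX}

Sufficiency is \cite[Thm.~3.23]{HKR}.
Necessity cannot be read off from the cotangent complex.
For $\Spec(\mathbf{Q}) \to \Spec(\Z)$, the normal deformation is affine over $\{0\}$ and over $\Gm$, and formally étale over $\A^1$, but it is not Artin.

\subsection{Algebraicity of Weil restrictions}

A morphism is \emph{locally of finite presentation to order $m$} if, locally, it is built from cells of which only finitely many have dimension $\le m$ (see Definition~\ref{defn:order}).
Order $-1$ is no condition, order $0$ means locally of finite type, and locally afp morphisms have every order.

\begin{thmX}\label{thm:B}
Let $h : S \to T$ be a proper, quasi-finite and perfect morphism of derived stacks, of Tor-amplitude $\le d$.
If $X \to S$ is $n$-representable and locally of finite presentation to order $d-1$, then $h_*(X) \to T$ is $(n+d)$-representable.
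\end{thmX}

This contains both (a) and (b), since a virtual Cartier divisor has Tor-amplitude $\le 1$.
The morphism $h$ need not be representable or tame.
For example, the homotopy fixed points of a finite locally free group scheme acting on an arbitrary derived $n$-Artin stack form an $n$-Artin stack.

The condition on $X$ is the best possible one.

\begin{thmX}\label{thm:C}
For a morphism of derived stacks $f : X \to Y$ and an integer $d \ge 0$, the following are equivalent:
\begin{enumerate}
\item $f$ is eventually representable and locally of finite presentation to order $d-1$.
\item For every proper, quasi-finite and perfect $h : S \to T$ of Tor-amplitude $\le d$ and every morphism $S \to Y$, the morphism $h_*(X \times_Y S) \to T$ is eventually representable.
\item The Weil restriction of $X$ along the zero section $Y \to Y \times \A^d$ is eventually representable over $Y$.
\end{enumerate}
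\end{thmX}

Theorem~\ref{thm:A} is the case $d=1$.
For a particular $h$ other than the zero section, $h_*(X)$ may be Artin although (i) fails.
However, for no finite $h$ can the order $d-1$ be lowered, if $d\ge 1$ is the exact Tor-amplitude (Remark~\ref{rem:sharp}).

\subsection{Morphisms which preserve algebraicity}

The condition on $h$ is also the best possible one.
We call a stack \emph{strongly quasi-compact} if it and all its iterated diagonals are quasi-compact.

\begin{thmX}\label{thm:D}
Let $T$ be a quasi-compact derived Artin stack.
Let $h : S \to T$ be a quasi-compact $1$-representable morphism with quasi-finite and separated diagonal.
The following are equivalent:
\begin{enumerate}
\item $h$ is proper, quasi-finite and perfect.
\item $h_*(X)$ is Artin for every Artin stack $X$ which is locally afp over $S$.
\item $h_*(X)$ is Artin for every strongly quasi-compact Artin stack $X$ which is locally hfp over $S$.
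\end{enumerate}
In particular, a quasi-compact quasi-separated representable morphism satisfies \textup{(ii)} or \textup{(iii)} if and only if it is finite and $h_*\sO_S$ is a perfect complex.
\end{thmX}

Note that $h$ is not assumed to be separated or of finite type.

\begin{corX}\label{cor:E}
Let $h : S \to T$ be as in Theorem~\ref{thm:D}, with $T$ affine and $h$ hfp.
Then $\uMaps_T(S,Y)$ is Artin for every strongly quasi-compact Artin stack $Y$, locally hfp over $T$, if and only if $h$ is proper, quasi-finite and of finite Tor-amplitude.
The same holds with afp in place of hfp throughout.
\end{corX}

The conjecture in \cite[\S 0.5.1]{HKR} predicts, over suitable noetherian bases, that $\uMaps_T(S,Y)$ is Artin whenever $S \to T$ is formally proper of finite Tor-amplitude and $Y$ is locally hfp.
By Corollary~\ref{cor:E} it fails for \emph{every} proper hfp source with finite diagonal which is not quasi-finite, for instance for $\PP^1$ over $\mathbf{C}$.
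It also fails for $B\Gm$ and $[\A^1/\Gm]$ (Example~\ref{exam:tate}).

We do not classify sources with positive-dimensional stabilizers.
Some condition on the diagonal is needed in Theorem~\ref{thm:D}, since Weil restriction along $B\Z \to \Spec(\Z)$ is a finite limit and so preserves Artin stacks.

\subsection{Related works}

\subsubsection{Classical Weil restrictions}
For classical $1$-stacks, the case $d=0$ of Theorem~\ref{thm:B} is in \cite[\S 3]{RydhHilb} when $h$ is finite.
For non-representable $h$ it is \cite[Prop.~5.2]{HRAdd}, under the assumption that $X$ has quasi-finite diagonal.
Our proof of Theorem~\ref{thm:B} uses case (a) above as an input.
Its main step, Proposition~\ref{prop:affine}, extends Hekking's theorem that the normal deformation of a closed immersion is affine (see \cite[Thms.~3.19 and 6.4]{HKR}).

\subsubsection{Mapping stacks}
For flat proper, or formally proper, sources there are positive results when the target is a $1$-stack with affine stabilizers \cite[Thm.~1.2]{HRTan} or quasi-affine diagonal \cite[Thm.~5.1.1]{HLP}, respectively.
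Hall and Rydh also showed that for a target with a non-affine stabilizer, there is a family of curves whose mapping stack is not algebraic \cite[Thm.~10.4]{HRTan}.
Their example already contradicts the conjecture of \cite{HKR} as stated.
The new point in Corollary~\ref{cor:E} is that no individual source escapes.
We borrow from them, and from Raynaud \cite[Ch.~XIII]{Ray}, the use of torsors of infinite order under an elliptic curve.
To transport such torsors to an arbitrary source we thicken curves by successive square-zero extensions, following the method of Sch\"urg \cite{Sch}.

\section{Conventions and notation}

\subsection{Derived stacks}\label{ssec:stacks}

We use the conventions of \cite[\S 1]{HKR}.
Rings are animated unless called discrete, grading is homological, and fibre products are derived.
A morphism is \emph{eventually representable} if it is $n$-representable for some $n$.
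The words proper, finite, quasi-finite and separated refer to classical truncations.
Proper and quasi-finite morphisms are $1$-representable, and a morphism with both properties has finite diagonal.
We write $\V_S(M)$ for the stack of cosections $M \to \sO$ of a quasi-coherent complex $M$ on $S$.
It is affine over $S$ if $M$ is connective, and eventually representable and quasi-compact if $M$ is perfect and $S$ is affine.

We use the following standard facts.
An Artin stack is $n$-Artin if and only if it is \emph{almost $n$-truncated}, i.e., takes $k$-truncated rings to $(n+k)$-truncated spaces \cite[\S 1.4]{HKR}.
It is affine if its classical truncation is.
Representability is smooth-local on the target, and a stack receiving an eventually representable smooth surjection from an Artin stack is Artin \cite[\S 1.3]{HAG2}.
Artin stacks are fppf sheaves \cite[Thm.~2.1]{Toen}.

\subsection{Finiteness conditions}

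A module $M$ is \emph{$m$-pseudo-coherent} if it receives a map with $m$-connective fibre from a perfect module.
This property passes to direct summands.
The cotangent complex of an $n$-representable morphism is $(-n)$-connective and $(-1)$-pseudo-coherent \cite[\S 1.5]{HKR}.

\begin{defn}\label{defn:order}
Let $f : X \to Y$ be eventually representable.
It is \emph{locally of finite presentation} (\emph{fp}) \emph{to order $0$} if $f_\cl$ is locally of finite type.
For $m \ge 1$, it is \emph{locally fp to order $m$} if $f_\cl$ is locally of finite presentation and $\sL_{X/Y}$ is $m$-pseudo-coherent.
Every $f$ is locally fp to order $-1$.
\end{defn}

This is the cotangent complex form of the notion in \cite[\S 1.3]{HKR}, and it is the only form we use.
It is stable under base change and smooth-local on source and target.
Locally afp means locally fp to every order.
A finite morphism $h$ is perfect if and only if $h_*\sO_S$ is a perfect complex of bounded Tor-amplitude \cite[Cor.~5.2.2.2]{SAG}.

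\subsection{Cells}\label{ssec:cells}

Let $C$ be a $B$-algebra and $F$ a free $B$-module.
\emph{Attaching $k$-cells} to $C$ means forming $C' = C \otimes_{\Sym_B(F[k-1])} B$ if $k \ge 1$, or $C' = C \otimes_B \Sym_B(F)$ if $k=0$.
In both cases $\Spec(C') \to \Spec(C)$ is a base change of the zero section of $\V_{\Spec(B)}(F[k-1])$.
Suppose that $C \to C''$ has $(k-1)$-connective fibre $I$.
Attaching $k$-cells along generators of $\pi_{k-1}(I)$ gives a factorization $C \to C' \to C''$ whose second map has $k$-connective fibre.

\begin{lem}\label{lem:cells}
Let $B \to C$ be fp to order $m \ge -1$.
Then there is a $B$-algebra $C'$ built from finitely many cells and a map $C' \to C$ with $m$-connective fibre.
\end{lem}
\begin{proof}
For $m=-1$ take $B$, and for $m=0$ take a polynomial algebra.
For $m \ge 1$, a finite presentation of $\pi_0(C)$ gives such a $C'$ with $\pi_0(C') \simeq \pi_0(C)$.
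Suppose that $I = \Fib(C' \to C)$ is $j$-connective, with $0 \le j < m$.
The complex $\sL_{C/C'}$ is $m$-pseudo-coherent.
By the Hurewicz theorem \cite[Prop.~25.3.6.1]{SAG} it is $(j+1)$-connective, with $\pi_{j+1}(\sL_{C/C'}) \simeq \pi_j(I)$.
So $\pi_j(I)$ is finitely generated.
Attaching finitely many $(j+1)$-cells makes the fibre $(j+1)$-connective without changing $\pi_0(C')$, and we iterate.
\end{proof}

\section{Weil restrictions}

\subsection{Recollections}

For $X$ over $S$, the stack $h_*(X)$ sends $U \to T$ to $\Maps_S(U \times_T S, X)$.
The functor $h_*$ preserves limits and commutes with base change in $T$.
We have $\uMaps_T(S,Y) \simeq h_*(S \times_T Y)$.
Given $X_1 \to X_2$ over $S$ and a morphism $T' \to h_*(X_2)$, write $h' : S' \to T'$ for the base change of $h$.
Then \cite[Cor.~2.4]{HKR}
\begin{equation}\label{eq:bc}
h_*(X_1) \times_{h_*(X_2)} T' \simeq h'_*(X_1 \times_{X_2} S').
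\end{equation}
We will need the following results of \emph{op.\ cit.}

\begin{thm}[Hekking--Khan--Rydh]\label{thm:HKR}
Let $h : S \to T$ be a finite morphism and $f$ a morphism of derived stacks over $S$.
\begin{enumerate}
\item\label{it:hfp} Suppose $h$ is perfect of Tor-amplitude $\le d$, and $f$ is $n$-representable.
Then $h_*(f)$ is almost $(n+d)$-truncated.
If $f$ is locally hfp, then $h_*(f)$ is $(n+d)$-representable and locally hfp.
If $f$ is smooth, resp.\ smooth and surjective, then so is $h_*(f)$.
\item\label{it:et} If $f$ is representable and étale, then so is $h_*(f)$.
\item\label{it:sum} The stack $h_*(\coprod_{\alpha} U_\alpha)$ is the union of the open substacks $h_*(\coprod_{\alpha \in J} U_\alpha)$, for $J$ finite.
\end{enumerate}
\end{thm}

Part \ref{it:hfp} is \cite[Thm.~5.1, Props.~2.5, 2.6, 2.13, Cor.~2.17]{HKR}.
Parts \ref{it:et} and \ref{it:sum} are \cite[Thm.~2.8, Lem.~2.14]{HKR}.

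\subsection{Affine morphisms}

Let $h : S = \Spec(B) \to T = \Spec(A)$ be finite and perfect, of Tor-amplitude $\le d$.
The $A$-linear dual $B^\vee$ is then perfect and $(-d)$-connective.
For any set $I$ and integer $j$, comparing functors of points gives
\begin{equation}\label{eq:V}
h_*\V_S(B^{\oplus I}[j]) \simeq \V_T\big((B^\vee)^{\oplus I}[j]\big).
\end{equation}

\begin{lem}\label{lem:zero}
Let $M$ be an $A$-module.
The zero section $T \to \V_T(M)$ is affine if $M$ is $(-1)$-connective, and quasi-compact if $M$ is perfect.
\end{lem}
\begin{proof}
Let $U$ be affine and let $U \to \V_T(M)$ classify $\phi : M|_U \to \sO_U$.
The fibre of the zero section over $U$ parametrizes null-homotopies of $\phi$.
Equivalently, it parametrizes retractions of $\sO_U \to \Cofib(\phi)$.
It is therefore the fibre of $\V_U(\Cofib(\phi)) \to \A^1_U$ over $1$.
Now $\Cofib(\phi)$ is connective in the first case and perfect in the second.
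\end{proof}

\begin{prop}\label{prop:affine}
Let $h : S \to T$ be finite and perfect, of Tor-amplitude $\le d$.
Let $f : X_1 \to X_2$ be an affine morphism over $S$ such that $\sO_{X_2} \to f_*\sO_{X_1}$ has $(d-1)$-connective fibre.
Then $h_*(f)$ is affine.
\end{prop}
\begin{proof}
By \eqref{eq:bc} we may assume $T = \Spec(A)$, $X_2 = S = \Spec(B)$ and $X_1 = \Spec(C)$.
By \S\ref{ssec:cells}, $C$ is the colimit of a sequence $B = C_{d-1} \to C_d \to \cdots$, where $C_k$ arises from $C_{k-1}$ by attaching a set $I_k$ of $k$-cells.
By \eqref{eq:V}, the morphism $h_*(\Spec C_k) \to h_*(\Spec C_{k-1})$ is a base change of the zero section of $\V_T((B^\vee)^{\oplus I_k}[k-1])$.
As $k \ge d$, it is affine by Lemma~\ref{lem:zero}.
Thus $h_*(X_1)$ is the limit of a tower of affine derived schemes.
\end{proof}

\section{Algebraicity}

\subsection{Statement}

This section proves the following relative form of Theorem~\ref{thm:B}.

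\begin{thm}\label{thm:alg}
Let $h : S \to T$ be proper, quasi-finite and perfect, of Tor-amplitude $\le d$.
Let $f : X_1 \to X_2$ be an $n$-representable morphism over $S$ which is locally fp to order $d-1$.
Then $h_*(f)$ is $(n+d)$-representable.
If moreover $h$ is finite and $f$ is quasi-compact, then $h_*(f)$ is quasi-compact.
\end{thm}

By \eqref{eq:bc} we may assume that $T$ is affine and $X_2 = S$.
We write $X = X_1$.

\subsection{Proof for finite morphisms}

Suppose first that $X$ is affine.
Lemma~\ref{lem:cells} gives $X \to X'$, where $X'$ is affine and built over $S$ from finitely many cells, and $\sO(X') \to \sO(X)$ has $(d-1)$-connective fibre.
The stack $h_*(X')$ is $d$-Artin by Theorem~\ref{thm:HKR}\ref{it:hfp}.
It is quasi-compact by \eqref{eq:V} and Lemma~\ref{lem:zero}, applied to each cell.
By Proposition~\ref{prop:affine}, $h_*(X)$ is affine over $h_*(X')$, so it has the same two properties.

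In general, choose a smooth surjection $U \to X$ from a disjoint union of affines.
By the affine case and Theorem~\ref{thm:HKR}\ref{it:sum}, $h_*(U)$ is $d$-Artin.
By Theorem~\ref{thm:HKR}\ref{it:hfp}, $h_*(U) \to h_*(X)$ is an eventually representable smooth surjection.
Hence $h_*(X)$ is Artin.
Being almost $(n+d)$-truncated, it is $(n+d)$-Artin.
If $X$ is quasi-compact we can take $U$ affine, and then $h_*(X)$ is quasi-compact. \qed

\subsection{Proof in general}

We first construct flat covers in the classical setting.

\begin{lem}\label{lem:cover}
Let $S$ be a classical algebraic stack, proper and quasi-finite over a classical affine scheme $T$.
Then, étale-locally on $T$, there is a finite flat lci surjection $V \to S$, where $V$ is a finite $T$-scheme.
\end{lem}
\begin{proof}
Fix $t \in T$, and let $s$ be one of the finitely many points of $S_t$.
Choose a smooth morphism $U \to S$ of constant relative dimension $e$, with $U$ affine, and a closed point $u \in U_t$ above $s$.
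Since $S_t$ has dimension zero, $U_t$ has dimension $e$.
Choose $e$ functions on $U$ which restrict to a system of parameters of $U_t$ at $u$, and let $V_s$ be their zero scheme.
After shrinking $U$ around $u$, the scheme $V_s$ is quasi-finite over $T$, hence over $S$.
It is thus a relative complete intersection over $S$, so it is flat and lci \cite[Tag~00SW]{Stacks}.

Replace $T$ by an étale neighbourhood of $t$ with the same residue field.
We can then shrink each $V_s$ around $u$ so that it is finite over $T$ \cite[Tag~02LK]{Stacks}.
Put $V = \coprod_s V_s$.
It is finite over $S$ because $S$ is separated.
Its image is open and contains $S_t$.
As $S \to T$ is closed, $V \to S$ becomes surjective after shrinking $T$.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:alg}.
The claim is étale-local on $T$.
By Lemmas~\ref{lem:cover} and \ref{lem:thicken}, we may assume that there is a finite flat quasi-smooth surjection $K \to S$ with $K$ finite over $T$.
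Let $K_\bullet$ be its \v{C}ech nerve.
Each $K_j \to S$ is finite, flat and hfp.
Hence each $h_j : K_j \to T$ is finite and perfect, of Tor-amplitude $\le d$.
By fppf descent,
\[
h_*(X) \simeq \Tot\, (h_\bullet)_*(X \times_S K_\bullet).
\]
Every term is $(n+d)$-Artin by the finite case, and we conclude by Lemma~\ref{lem:tot}. \qed

\begin{rem}\label{rem:sharp}
Let $h : \Spec(B) \to \Spec(A)$ be finite and perfect of exact Tor-amplitude $d \ge 1$, so that $\pi_{-d}(B^\vee) \ne 0$.
For an infinite set $I$, the affine scheme $X = \V_S(B^{\oplus I}[d-1])$ is fp to order $d-2$.
By \eqref{eq:V}, the cotangent complex of $h_*(X)$ along the zero section is $(B^\vee)^{\oplus I}[d-1]$.
Its lowest homotopy group is $\pi_{-1}$, and this is not finitely generated.
So $h_*(X)$ is not Artin.
Similarly, $h_*\V_S(B[-n]) \simeq \V_T(B^\vee[-n])$ is not $(n+d-1)$-Artin.
\end{rem}

\section{Necessity I}

\subsection{Statement}

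In Theorem~\ref{thm:C}, the implication (i)~$\Rightarrow$~(ii) is Theorem~\ref{thm:alg}, and (iii) is a special case of (ii).
The remaining implication is trivial for $d=0$.
For $d \ge 1$ it is the following statement.

\begin{thm}\label{thm:nec1}
Let $f : X \to Y$ be a morphism of derived stacks, let $d \ge 1$, and let $W = 0_*(X)$ be the Weil restriction along $0 : Y \to Y \times \A^d$.
If $W \to Y$ is $n$-representable, then $f$ is $n$-representable and locally fp to order $d-1$.
\end{thm}

\subsection{Reduction to the affine case}

We may assume $Y = \Spec(A)$.
Write $t = (t_1,\dots,t_d)$ for the coordinates on $\A^d$, and $R \modmod t = R \otimes_{\Z[t]} \Z$.
For an $A[t]$-algebra $R$ we have
\[
W(R) = \Maps_Y(\Spec(R \modmod t), X).
\]
In particular, $W \to \A^d_Y$ is invertible away from the origin.
The fibre $W_0$ over the origin is the functor $R \mapsto X(R \otimes \Lambda)$ on $A$-algebras, where $\Lambda = \Z \otimes_{\Z[t]} \Z$.
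The maps $\Z \to \Lambda \to \Z$ make $X$ a retract of $W_0$.
So $X$ is $n$-Artin by Lemma~\ref{lem:retract}.

Let $U \to X$ be smooth with $U$ affine.
Then $0_*(U) \to W$ is eventually representable by Theorem~\ref{thm:HKR}\ref{it:hfp}, so $0_*(U)$ is Artin.
We may therefore assume that $X = \Spec(B)$.
The isomorphism $B \simeq B[t] \modmod t$ defines a morphism $\sigma : \A^d_X \to W$ over $\A^d_Y$.
We write $\sigma_0 : X \to W_0$ for its fibre over the origin.

\subsection{The cotangent complex}\label{ssec:cot}

For a connective $B$-module $M$, the space of derivations of $W_0$ at $\sigma_0$ with values in $M$ is $\Maps_B(\sL_{B/A}, M \otimes \Lambda)$.
As a $\Z$-module, $\Lambda$ is the direct sum of $\binom{d}{i}$ copies of $\Z[i]$, for $0 \le i \le d$.
Hence
\[
\sigma_0^*\sL_{W_0/Y} \simeq \bigoplus_{i=0}^d \sL_{B/A}[-i]^{\oplus \binom{d}{i}}.
\]
The left-hand side is $(-1)$-pseudo-coherent because $W_0$ is Artin.
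Looking at the summand $i=d$, we see that $\sL_{B/A}$ is $(d-1)$-pseudo-coherent.

It remains to show that $\pi_0(B)$ is of finite type over $\pi_0(A)$, and of finite presentation if $d \ge 2$.
Both questions are étale-local on $X$, so we fix a point $x \in X$.

\subsection{Charts}\label{ssec:chart}

Choose a smooth morphism $U = \Spec(R) \to W$ whose image contains $\sigma(x,0)$.
It corresponds to an $A$-algebra map $B \to R \modmod t$.
Away from the origin, $U$ is smooth over $\A^d_Y$.

Smooth surjections have étale-local sections.
So $\sigma$ lifts to $U$ over some affine étale neighbourhood $\Spec(C_0)$ of $(x,0)$ in $\A^d_X$.
Put $B' = C_0 \modmod t$, so that $\Spec(B')$ is an étale neighbourhood of $x$ in $X$.
The ring $(C_0 \otimes_B B') \modmod t = B' \otimes_B B'$ has $B'$ as a direct factor.
Inverting a lift of the corresponding idempotent in $C_0 \otimes_B B'$, we obtain:
\begin{itemize}
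\item an étale $B'[t]$-algebra $C$ with $C \modmod t = B'$;
\item an $A[t]$-algebra map $\rho : R \to C$ such that $B \to R \modmod t \to C \modmod t = B'$ is the structure map.
\end{itemize}
From now on we replace all these rings by their $\pi_0$, keeping the same letters.

\subsection{Proof of finite generation}

The $t$-adic completion of $C$ is $B'\ps{t}$.
Write $\hat\rho : R \to B'\ps{t}$ for the map induced by $\rho$.
The ring $R[1/t_1]$ is smooth over $A[t][1/t_1]$, so it is generated by finitely many elements $r_1,\dots,r_m \in R$.

By the usual limit argument, there is a finitely generated $A$-subalgebra $B_1 \subseteq B'$ with the following properties.
The algebra $C$ descends to an étale $B_1[t]$-algebra $C_1$ with $C_1/(t) = B_1$, and each $\rho(r_j)$ comes from $C_1$.
Then $\hat\rho(r_j) \in B_1\ps{t}$ for all $j$.

For any $r \in R$, some multiple $t_1^N r$ is a polynomial in the $r_j$ over $A[t]$.
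Thus $t_1^N\hat\rho(r) \in B_1\ps{t}$.
Comparing coefficients gives $\hat\rho(r) \in B_1\ps{t}$.
Setting $t=0$, we find that the image of $R/(t) \to B'$ lies in $B_1$.
Hence so does the image of $B \to B'$.
As $B'$ is finitely generated over $B$, it is finitely generated over $B_1$, and therefore over $A$.
So $f$ is locally of finite type.

\subsection{Proof of finite presentation}

Let $d \ge 2$.
We can now factor $f$ through a closed immersion $X \to Y'$, where $Y' = \A^r_Y$.
By \eqref{eq:bc}, the Weil restriction of $X$ along $Y' \to \A^d_{Y'}$ is $W \times_{0_*(Y')} \A^d_{Y'}$.
This is Artin, because $0_*(Y')$ is Artin by Theorem~\ref{thm:HKR}\ref{it:hfp}.
Replacing $Y$ by $Y'$, we may assume that $f$ is a closed immersion.
We apply \S\ref{ssec:chart} again, so that now $B = A/I$ for an ideal $I$.

Lift $B'$ to an étale $A$-algebra $A'$ with $A'/IA' = B'$ \cite[Tag~04D1]{Stacks}.
It suffices to show that $IA'$ is finitely generated.
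The ring $B'$ is the filtered colimit of the rings $A'/J$, where $J \subseteq IA'$ runs over the finitely generated ideals.
For large $J$, the algebra $C$ descends to an étale $(A'/J)[t]$-algebra $C_J$ with $C_J/(t) = A'/J$.

Denote by $(-)^\circ$ the complement of the locus $t=0$.
The scheme $U^\circ$ is smooth over $A[t]$, and in particular locally of finite presentation.
So for large $J$, the morphism $\Spec(C)^\circ \to U^\circ$ factors over $A[t]$ through $\Spec(C_J)^\circ$ \cite[Tag~01ZC]{Stacks}.
Since $d \ge 2$, we get an $A$-linear map
\[
H^{d-1}(U^\circ, \sO) \longrightarrow H^{d-1}(\Spec(C_J)^\circ, \sO) = H^d_{(t)}(C_J) = H^d_{(t)}\big((A'/J)[t]\big).
\]
It preserves the \v{C}ech class $\theta$ of $1/(t_1 \cdots t_d)$.

On the left, $\theta$ is killed by each $t_i$.
The map $A \to R/(t)$ factors through $B$, so $IR \subseteq (t)R$, and thus $I\theta = 0$.
On the right, $\theta$ is part of a basis of a free $A'/J$-module.
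It follows that $I \cdot (A'/J) = 0$, that is, $IA' = J$.
Together with \S\ref{ssec:cot}, this proves Theorem~\ref{thm:nec1}, and with it Theorems~\ref{thm:C} and \ref{thm:A}. \qed

\section{Necessity II}

\subsection{Statement}

In Theorem~\ref{thm:D}, the implication (i)~$\Rightarrow$~(ii) follows from Theorem~\ref{thm:alg}, and (ii)~$\Rightarrow$~(iii) is trivial.
We now assume (iii).

Let $T' \to T$ be locally hfp with $T'$ affine, and let $h' : S' \to T'$ be the base change of $h$.
Then $S'$ is strongly quasi-compact and locally hfp over $S$.
If $X$ is a strongly quasi-compact Artin stack, locally hfp over $S'$, then
\[
h'_*(X) \simeq h_*(X) \times_{h_*(S')} T'
\]
is Artin by (iii).
Condition (i) can be checked on a smooth affine cover of $T$.
So it suffices to prove the following.

\begin{thm}\label{thm:nec2}
Let $h : S \to T = \Spec(A)$ be quasi-compact and $1$-representable, with quasi-finite and separated diagonal.
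Assume:
\begin{itemize}
\item[\textup{(P)}] For every hfp $A$-algebra $A_1$, Weil restriction along $S_{A_1} \to \Spec(A_1)$ takes strongly quasi-compact, locally hfp Artin stacks over $S_{A_1}$ to Artin stacks.
\end{itemize}
Then $h$ is proper, quasi-finite and perfect.
\end{thm}

We keep these hypotheses until the end of \S\ref{ssec:perf}.
We use three results of Rydh on classical stacks \cite[Thms.~B, C, D]{RydhApprox}:
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} A quasi-compact stack with quasi-finite and separated diagonal admits a finite, finitely presented surjection from a scheme.
\item\label{R2} Let $N = \varprojlim N_i$ be a cofiltered limit of quasi-compact quasi-separated stacks over a quasi-compact base, with affine transition maps.
If $N$ is affine over the base, then so is $N_i$ for large $i$.
\item\label{R3} A quasi-compact stack with finite diagonal over an affine scheme admits an affine morphism to a finitely presented stack with finite diagonal.
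\end{enumerate}

\subsection{Test stacks}

\begin{lem}\label{lem:test}
Let $A'$ be a discrete $A$-algebra and $N \to (S_{A'})_\cl$ a finite morphism of finite presentation.
\begin{enumerate}
\item\label{it:test1} Let $F$ be a finite set.
The functor sending a discrete $A'$-algebra $R$ to the set of locally constant maps $|N_R| \to F$ is an étale algebraic space over $A'$.
\item\label{it:test2} Suppose that $N$ admits an affine morphism to $\PP^1_\Z$.
Let $E$ be an elliptic curve over $\Z[1/\ell]$, where $\ell$ is invertible in $A'$.
Then there is a derived $A'$-scheme $K$ with $K_\cl = N$ such that $\uMaps_{A'}(K, BE_{A'})$ is Artin.
\end{enumerate}
\end{lem}
\begin{proof}
Write $A'$ as a filtered colimit of hfp $A$-algebras $A_i$, and let $h_i : S_i \to \Spec(A_i)$ be the base change of $h$.
For large $i$, $N$ descends to a finite, finitely presented morphism $N_i \to (S_i)_\cl$.
Write $\pi : N_i \to S_i$ for the composite.

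\ref{it:test1}
The stack $X = \pi_*(N_i \times F)$ is representable and étale over $S_i$, by Theorem~\ref{thm:HKR}\ref{it:et}.
It is of finite presentation, since it represents a constructible sheaf \cite[IX, 2.14]{SGA4}.
By (P), $h_{i,*}(X) = (h_i\pi)_*(N_i \times F)$ is Artin.
Its restriction to discrete $A'$-algebras is the functor in the statement.
That functor is set-valued, commutes with filtered colimits, and is invariant under nilpotent thickenings.
So it is an étale algebraic space.

\ref{it:test2}
After increasing $i$, we may assume that $\ell$ is invertible in $A_i$, and by \ref{R2} that $N_i$ is affine over $\PP^1_\Z$.
Lemma~\ref{lem:thicken} extends $\pi$ to a quasi-smooth morphism $\kappa : K_i \to S_i$ with $(K_i)_\cl = N_i$.
This morphism is finite and perfect.
By Theorem~\ref{thm:HKR}\ref{it:hfp}, the stack $X = \kappa_*(K_i \times BE)$ is Artin and smooth over $S_i$.
It is strongly quasi-compact, by the last assertion of Theorem~\ref{thm:alg} applied to $K_i \times BE \to K_i$ and its iterated diagonals.
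By (P), the stack $h_{i,*}(X) = \uMaps_{A_i}(K_i, BE_{A_i})$ is Artin.
We take $K = K_i \otimes_{A_i} A'$.
\end{proof}

\subsection{Proof of universal closedness and separatedness}

\begin{prop}\label{prop:proper}
There is an integral surjection $S_\cl \to S^0$ over $T_\cl$, where $S^0$ is a classical stack, proper over $T_\cl$ and with finite diagonal.
\end{prop}
\begin{proof}
All stacks and fibre products in this proof are classical.
Choose a finite, finitely presented surjection $Z \to S_\cl$ from a scheme, by \ref{R1}.
We check the valuative criterion for $Z \to T_\cl$.

Let $V$ be a valuation ring over $\pi_0(A)$ with algebraically closed fraction field $L$ and residue field $k$.
Let $z \in Z(L)$, and let $Z' \subseteq Z_V$ be the closure of $z$, with its reduced structure.
It is a filtered intersection of finitely presented closed subschemes of $Z_V$.
Since $V$ is strictly henselian, an étale algebraic space over $V$ has the same $V$-points as $k$-points.
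Apply Lemma~\ref{lem:test}\ref{it:test1} to those subschemes and pass to the colimit.
We find that for every finite set $F$, restriction is a bijection from locally constant maps $Z' \to F$ to locally constant maps $Z'_k \to F$.
As $Z'$ is irreducible, the cases $F = \varnothing$ and $F = \{0,1\}$ show that $Z'_k$ is nonempty and connected.

A nonempty affine open of $Z'$ is the spectrum of a ring between $V$ and $L$, hence of a localization of $V$.
If it meets $Z'_k$, it is $\Spec(V)$.
So $Z'_k$ is discrete, and its points correspond bijectively to the extensions of $z$ to $Z(V)$.
There is thus exactly one extension.

We conclude that $Z \to T_\cl$ is separated and universally closed.
Since $Z \to S_\cl$ is finite and surjective, $S_\cl \to T_\cl$ and its diagonal are universally closed.
The diagonal is also quasi-finite and separated, hence finite.

By \ref{R3} there is an affine morphism $S_\cl \to S^0$, with $S^0$ of finite type over $T_\cl$ and with finite diagonal.
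It is universally closed, hence integral \cite[Tag~01WM]{Stacks}.
After replacing $S^0$ by the schematic image, it is surjective.
Then $S^0$ is universally closed over $T_\cl$, and therefore proper.
\end{proof}

\subsection{Proof of quasi-finiteness}

Let $k$ be an uncountable algebraically closed field, $E$ an elliptic curve over $k$, and $C$ a smooth connected projective curve over $k$.
Choose a very ample invertible sheaf $\mathcal{M}$ on $C$ of degree at least $2$.
Choose a section $g$ of $\mathcal{M}$ with reduced zero scheme $D$, and a section $u$ of $\mathcal{M}^{\otimes 2}$ which vanishes nowhere on $D$.
Let $N \to C \times \Spec(k[s])$ be the double cover defined in the total space of $\mathcal{M}$ by
\[
y(y-g) = su.
\]
Its fibre $N_0$ over $s=0$ consists of two copies of $C$ glued along $D$.

Put $R = k\ps{s}$.
Along $N_0$, the surface $N$ is smooth over $k$.
Indeed, the derivative of the equation with respect to $s$ is nonzero where $u \ne 0$, and the derivative with respect to $y$ is nonzero where $g \ne 0$.
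Hence $N_R$ is regular and connected.

Fix distinct points $p,q \in D$.
Let $\gamma$ be the $\Z$-torsor on $N_0$ obtained by gluing the trivial torsors on the two components, via $1$ at $p$ and via $0$ at the other points of $D$.
For $P \in E(k)$, let $\xi_P \in H^1(N_0,E)$ be the image of $\gamma$ under the homomorphism $\Z \to E$ sending $1$ to $P$.

\begin{lem}\label{lem:torsor}
There is a point $P \in E(k)$ with the following property.
For every integral surjection $N' \to N$, the pull-back of $\xi_P$ to $N'_0$ does not extend to an $E$-torsor on $N'_R$.
\end{lem}
\begin{proof}
Suppose that $m\xi_P = 0$ for some $m \ge 1$.
A trivialization gives two morphisms $C \to E$ whose difference $\varphi$ satisfies $\varphi(p) - \varphi(q) = \pm mP$.
As $\varphi$ runs over all morphisms $C \to E$, the elements $\varphi(p) - \varphi(q)$ form a quotient of the countable group $\Hom(\operatorname{Jac}(C),E)$.
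Since $E(k)$ is uncountable, we can choose $P$ so that $\xi_P$ has infinite order.

On the other hand, $H^1(N_R,E)$ is torsion.
Indeed, rational maps from regular schemes to $E$ are everywhere defined \cite[\S 8.4, Cor.~6]{BLR}.
So this group injects into the Galois cohomology group of the generic point.

Suppose now that the pull-back of $\xi_P$ extends to $N'_R$.
Write $N'_R$ as a cofiltered limit of schemes which are finite and surjective over $N_R$.
The extension descends to one of these.
Let $N''$ be the normalization of an irreducible component of that scheme which dominates $N_R$.
Then $N''$ is finite over $N_R$.
It is normal of dimension two, hence Cohen--Macaulay, hence flat over $N_R$, say of degree $m$.

We have obtained a class in $H^1(N'',E)$ which restricts on $N''_0$ to the pull-back of $\xi_P$.
The trace along $N'' \to N_R$ commutes with base change \cite[XVII, \S 6.3]{SGA4}.
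It therefore gives a class in $H^1(N_R,E)$ which restricts to $m\xi_P$.
So $\xi_P$ is torsion, which is a contradiction.
\end{proof}

\begin{prop}\label{prop:qf}
The stack $S^0$ of Proposition~\ref{prop:proper} is quasi-finite over $T_\cl$.
\end{prop}
\begin{proof}
If not, some geometric fibre $S^0_k$ has positive dimension, and we may take $k$ uncountable.
By \ref{R1} it has a finite cover by a proper scheme of positive dimension.
Normalizing a curve in that scheme gives a finite morphism $C \to S^0_k$ from a smooth connected projective curve.
Let $E$ be the curve $y^2 = x^3 - x$ over $\Z[1/2]$, or the curve $y^2 + y = x^3$ over $\Z[1/3]$ if $k$ has characteristic $2$.
Construct $N$ and $\gamma$ as above, and choose $P$ as in Lemma~\ref{lem:torsor}.

Let $N'$ be the classical fibre product $N \times_{S^0} S_\cl$.
It is integral and surjective over $N$.
It is therefore affine over $C$, and so over $\PP^1_\Z$.
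The morphism $N \to S^0_{k[s]}$ is a finite morphism of noetherian stacks.
So $N'$ is finite and finitely presented over $(S_{k[s]})_\cl$.
By Lemma~\ref{lem:test}\ref{it:test2}, there is a derived $k[s]$-scheme $K$ with $K_\cl = N'$ such that $W = \uMaps_{k[s]}(K,BE_{k[s]})$ is Artin.

For $n \ge 1$, the derived scheme $K \otimes_{k[s]} R/s^n$ has the same étale site as $N'_0$.
So $\gamma$ induces compatible $\Z$-torsors on these derived schemes.
Pushing them out along $1 \mapsto P$ gives a compatible system of points $w_n \in W(R/s^n)$.
By Lemma~\ref{lem:formal}, $w_1$ extends to a point of $W(R)$, that is, to an $E$-torsor on $K_R$.
Its restriction to $(K_R)_\cl = N'_R$ contradicts Lemma~\ref{lem:torsor}.
\end{proof}

\subsection{Proof of perfectness}\label{ssec:perf}

\begin{lem}\label{lem:perf}
Let $g : \Spec(B) \to \Spec(A)$ be any morphism.
If $g_*(\A^1)$ is Artin, then $B$ is a perfect $A$-module.
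\end{lem}
\begin{proof}
The stack $g_*(\A^1)$ is the functor $R \mapsto \Omega^\infty(B \otimes_A R)$.
Let $L$ be its relative cotangent complex along the zero section, and choose $n$ such that $L[n]$ is connective.
We have
\[
\Maps_A(L,M) \simeq \Omega^\infty(B \otimes_A M),
\]
naturally in connective $A$-modules $M$.
The right-hand side commutes with filtered colimits.
So $L[n]$ is compact among connective modules, and $L$ is perfect.

Apply the isomorphism to all suspensions of $M$.
This extends it to an isomorphism $L^\vee \otimes_A - \simeq B \otimes_A -$ of exact functors from perfect $A$-modules to spectra.
The $\infty$-category of such functors is equivalent to that of $A$-modules.
Hence $B \simeq L^\vee$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec2}]
Both (P) and the conclusion allow us to work étale-locally on $T$.
By Proposition~\ref{prop:qf} and Lemma~\ref{lem:cover}, we may assume that $S^0$ has a finite flat lci cover by an affine scheme.
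Its pull-back to $S_\cl$ is a cover of the same kind.
By Lemma~\ref{lem:thicken}, this extends to a finite flat quasi-smooth surjection $q : K = \Spec(B) \to S$.

The stack $q_*(\A^1)$ is a vector bundle over $S$.
By (P), $(hq)_*(\A^1)$ is Artin.
By Lemma~\ref{lem:perf}, $hq$ is finite and perfect.
Being afp and being of finite Tor-amplitude both descend along the faithfully flat hfp morphism $q$.
So $h$ is perfect, and in particular of finite type.
Then $S_\cl \to S^0$ is integral and of finite type, hence finite.
Thus $h$ is proper and quasi-finite.
\end{proof}

This completes the proof of Theorem~\ref{thm:D}.

\subsection{Mapping stacks}

\begin{proof}[Proof of Corollary~\ref{cor:E}]
The condition is sufficient by Theorem~\ref{thm:B}, applied to $S \times_T Y$.
Conversely, let $X$ be as in Theorem~\ref{thm:D}(iii).
Both $X$ and $S$ are strongly quasi-compact, and locally hfp (resp.\ afp) over $T$.
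Hence
\[
h_*(X) \simeq \uMaps_T(S,X) \times_{\uMaps_T(S,S)} T
\]
is Artin, and Theorem~\ref{thm:D} applies.
\end{proof}

\begin{exam}\label{exam:tate}
Let $R = \mathbf{C}\ps{s}$, and let $G$ be the smooth locus of the Weierstrass model of the Tate curve over $R$.
Its generic fibre is an elliptic curve and its special fibre is $\Gm$.
By the rigidity of tori \cite[IX, 3.6]{SGA3}, the identity of $\Gm$ lifts to compatible homomorphisms $\Gm \to G$ over the rings $R/s^n$.

Suppose that $\uMaps_R(B\Gm,BG)$ were Artin.
Then Lemma~\ref{lem:formal} would give a homomorphism $\Gm \to G$ over $R$ which is invertible on the special fibre.
But any such homomorphism is trivial on the generic fibre, hence everywhere.
So this stack is not Artin.
It is a retract of $\uMaps_R([\A^1/\Gm],BG)$, which is therefore not Artin either, by Lemma~\ref{lem:retract}.
\end{exam}

\appendix

\section{Limits of Artin stacks}

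In this appendix all stacks lie over an affine derived scheme $T$.
If $W$ is $n$-Artin, its values on discrete rings are $n$-truncated.
So for $m \ge n+2$, the $m$-fold diagonal $W \to W^{\partial\Delta^m}$ is invertible on classical truncations, and hence affine.

\begin{lem}\label{lem:tot}
The totalization of a cosimplicial diagram $W^\bullet$ of $n$-Artin stacks is $n$-Artin.
\end{lem}
\begin{proof}
We may forget the degeneracies.
Let $\Tot_m$ be the limit of the part of the semi-cosimplicial diagram in degrees $\le m$.
It is a finite limit, so it is $n$-Artin.
The morphism $\Tot_m \to \Tot_{m-1}$ is a base change of the $m$-fold diagonal of $W^m$.
It is thus affine for $m \ge n+2$.
Hence $\Tot W^\bullet = \varprojlim_m \Tot_m$ is affine over $\Tot_{n+1}$.
\end{proof}

\begin{lem}\label{lem:retract}
A retract $X$ of an $n$-Artin stack $W$ is $n$-Artin.
\end{lem}
\begin{proof}
We argue by induction on an integer $m$ such that the $m$-fold diagonal of $W \to T$ is affine.
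If $m=0$, then $X$ is a retract of an affine derived scheme, so it is affine.

Let $m>0$.
The fibres of the diagonal of $X$ over affines are retracts of fibres of the diagonal of $W$.
By induction, $X$ has $n$-representable diagonal.
So the retraction $W \to X$ is eventually representable.
Its section $X \to W$ is a base change of its diagonal, so it is eventually representable as well.
Therefore $X$ is Artin.
It is almost $n$-truncated because $W$ is.
\end{proof}

\begin{lem}\label{lem:formal}
Let $W$ be Artin, let $k$ be an algebraically closed field, and put $R = k\ps{s}$.
Given a compatible system of points $w_n \in W(R/s^n)$ for $n \ge 1$, the point $w_1$ extends to $W(R)$.
\end{lem}
\begin{proof}
Choose a smooth morphism $U \to W$, with $U$ affine, to which $w_1$ lifts.
By formal smoothness, the $w_n$ lift successively to a compatible system in $U$.
This system is a point of $U(R)$.
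\end{proof}

\section{Quasi-smooth thickenings}

The following lemma is a variant of the construction in \cite{Sch}, in a situation where all obstructions vanish.

\begin{lem}\label{lem:thicken}
Let $S$ be a derived Artin stack, and let $N$ be a classical scheme which admits an affine morphism to $\PP^1_\Z$.
Let $\pi : N \to S_\cl$ be representable and locally of finite presentation.
Then $\pi$ extends to a quasi-smooth morphism $K \to S$, where $K$ is a derived scheme with $K_\cl = N$.
If $\pi$ is flat and lci, then $K$ can be chosen flat over $S$.
\end{lem}
\begin{proof}
The scheme $N$ has an ample invertible sheaf, and $R\Gamma(N,-)$ lowers connectivity by at most one.
This has two consequences for a quasi-coherent complex $M$ on $N$:
\begin{enumerate}[label=(\alph*)]
\item\label{it:a} If $M$ is connective and $\pi_0(M)$ is of finite type, then $M$ receives a map from a vector bundle which is surjective on $\pi_0$.
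\item\label{it:b} If $M$ is $c$-connective and $P$ is perfect of Tor-amplitude $[0,1]$, then $R\!\Hom(P,M)$ is $(c-2)$-connective.
\end{enumerate}

\emph{Step 1.}
We find a perfect complex $P$ of Tor-amplitude $[0,1]$ and a map $\alpha_0 : P \to \sL_{N/S}$ with $2$-connective cofibre.
The fibre of $\sL_{N/S} \to \sL_{N/S_\cl}$ is $2$-connective.
So $\sL_{N/S}$ is connective and $1$-pseudo-coherent.
Apply \ref{it:a} to obtain $P_0 \to \sL_{N/S}$.
Apply it again to the fibre of this map to obtain $P_1$, and put $P = \Cofib(P_1 \to P_0)$.
If $\pi$ is flat and lci, we take instead $P = \sL_{N/S_\cl}$.
In that case we let $\alpha_0$ be a splitting of $\sL_{N/S} \to \sL_{N/S_\cl}$, which exists by \ref{it:b}.

\emph{Step 2.}
Starting from $K_0 = N$, we construct $m$-truncated derived schemes $K_m$ over $S$ with $\tau_{\le m}K_{m+1} = K_m$.
We also construct compatible maps $\alpha_m : P \to \sL_{K_m/S}|_N$ whose cofibres $Q_m$ are $(m+2)$-connective.

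Given $K_m$ and $\alpha_m$, put $M = \pi_{m+2}(Q_m)$.
The composite $\sL_{K_m/S}|_N \to Q_m \to M[m+2]$ defines a square-zero extension $K_m \to K_{m+1}$ over $S$, with ideal $M[m+1]$.
This composite factors through a map
\[
\nu : G := \sL_{K_m/K_{m+1}}|_N \longrightarrow M[m+2].
\]
By \cite[Prop.~25.3.6.1]{SAG}, in degrees $\le m+3$ the complex $G$ agrees with $\sO_N \otimes_{\sO_{K_{m+1}}} M[m+2]$, and $\nu$ agrees with the multiplication map up to sign.
Since $\pi_0(\sO_{K_{m+1}}) = \sO_N$, we have $\pi_1(\sO_N \otimes_{\sO_{K_{m+1}}} M) = 0$.
So $\nu$ has $(m+4)$-connective fibre.

By \ref{it:b}, the given null-homotopy of $P \to M[m+2]$ lifts to a null-homotopy of $P \to G$.
This yields a lift $\alpha_{m+1}$ of $\alpha_m$ to
\[
\sL_{K_{m+1}/S}|_N = \Fib(\sL_{K_m/S}|_N \to G).
\]
It also yields a map $Q_m \to G$ which is bijective on $\pi_{m+2}$ and whose fibre is $Q_{m+1}$.
As $\pi_{m+3}(G) = 0$, the complex $Q_{m+1}$ is $(m+3)$-connective.

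\emph{Step 3.}
Let $K$ be the derived scheme with truncations $K_m$.
It maps to $S$ because Artin stacks are nilcomplete.
The $\alpha_m$ induce an isomorphism $P \simeq \sL_{K/S}|_N$.
So $\sL_{K/S}$ is perfect of Tor-amplitude $[0,1]$ \cite[Prop.~2.7.3.2]{SAG}.
Since $\pi$ is locally of finite presentation, $K \to S$ is quasi-smooth.

In the flat lci case, $\sL_{K/S}|_N \to \sL_{N/S_\cl}$ is invertible by construction.
Thus $N \to K \times_S S_\cl$ is invertible on classical truncations and has zero cotangent complex.
It is therefore invertible, and $K$ is flat over $S$.
\end{proof}

\end{document}
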